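\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\tf}{\textsc{f}}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Capa}{\operatorname{Cap}}

\title[Disorder relevance for arbitrary random sets]{Free energy and disorder relevance for an arbitrary random set in a $\gamma$-stable environment}
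\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random set whose points are weighted by an IID environment in the domain of attraction of a $\gamma$-stable law, $\gamma\in(1,2)$. With no assumption on the random set, we prove that the quenched free energy is given, up to a constant factor in the intensity of the disorder, by a variational formula which involves only the largest term of the high temperature expansion. We obtain a necessary and sufficient condition for the existence of a weak disorder phase. It implies that every system has a critical tail exponent, determined by the summability of its correlation functions. We also show that restricted moments of order $p>1$ locate the weak disorder threshold exactly. For the pinning model of Lacoin and Sohier, the formula gives the exact order of the critical point shift when $1-\gamma^{-1}<\alpha<1$, and the equivalence of the quenched and annealed free energies when $\alpha<1-\gamma^{-1}$.
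\end{abstract}
\maketitle

\section{Introduction}

The appeal of the Harris criterion \cite{Harris} is its generality: it predicts the effect of weak disorder on a system from information on the pure system alone. Its rigorous versions are much more specific. For pinning models \cite{Alexander,DGLT,BL18}, irrelevance is proved by a moment computation, and relevance by a change of measure designed for the model, combined with a coarse graining which uses the renewal property. One then checks that the two arguments meet at the same threshold.

When the environment has infinite variance, the prediction itself has to be changed. Lacoin and Sohier \cite{LS} discovered that for a renewal process in a $\gamma$-stable environment the threshold depends on $\gamma$. They suggested that their criterion should extend to a wide class of systems.

In this paper we find the criterion for every model in which the environment acts by weighting the points of a random set. The set may be the contact set of a polymer or of an interface, a directed or self-avoiding path on any graph, or a percolation cluster. We use no Markov property, symmetry or scaling assumption. We show that the two classical methods always meet: when the moment computation fails on every event of positive probability, a successful change of measure exists at any larger intensity. The argument is quantitative and gives matching bounds on the free energy, with constants which depend only on the law of the environment.

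\section{Model and results}

\subsection{Setup}
The environment is a family $(\go_x)_{x\in V}$ of IID variables with law $\bbP$. Writing $\go$ for one of them, we assume throughout that
\begin{equation}\label{tail}
\go\ge-1,\qquad \E[\go]=0,\qquad t\mapsto t^{\gamma}\,\bbP[\go>t]\ \text{ is slowly varying},
\end{equation}
for some $\gamma\in(1,2)$. We say that the tail is a \emph{pure power} if $t^\gamma\bbP[\go>t]$ has a limit in $(0,\infty)$. We set $\zeta_x:=2+\go_x$, so that $\zeta_x\ge\max(1,|\go_x|)$. For a finite set $A$ we let $\go_A:=\prod_{x\in A}\go_x$ and $\zeta_A:=\prod_{x\in A}\zeta_x$. We write $\|Y\|_q:=\E[|Y|^q]^{1/q}$ for all real $q\neq0$, and $\|Y\|_0:=\exp\E[\log |Y|]$.

Let $V$ be finite and let $\mu$ be a nonzero finite measure on the subsets $\tau$ of $V$. For $\gb\in[0,1]$ the partition function is
\begin{equation}\label{defZ}
Z_\gb(\mu):=\sum_{\tau}\mu(\tau)\prod_{x\in\tau}(1+\gb\go_x)=\sum_{A\subset V}\gb^{|A|}u_\mu(A)\,\go_A ,
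\end{equation}
where $u_\mu(A):=\mu(\{\tau: A\subset\tau\})$ are the correlation functions. The second expression is the high temperature expansion. Any homogeneous interaction, such as a pinning reward $e^{h|\tau|}$, can be included in $\mu$.

\subsection{Free energy and weak disorder}
The quenched free energy is $\E[\log Z_\gb(\mu)]$. By Jensen's inequality it is at most the annealed one, $\log Z_0(\mu)$.

To discuss relevance, let $\tau$ be a random subset of a countable set $V$, with an arbitrary law $\bP$, and let $V_N\uparrow V$ be finite sets. For an event $\Gamma$ concerning $\tau$ we set
\[
Z_{N,\gb}(\Gamma):=\bE\Big[\ind_\Gamma\prod_{x\in\tau\cap V_N}(1+\gb\go_x)\Big],
\]
and we write $Z_{N,\gb}$ when there is no restriction. These are nonnegative martingales in $N$. \emph{Weak disorder} holds at $\gb$ if $\lim_N Z_{N,\gb}>0$ with positive probability (for $\gb<1$ this is a tail event). Let $\gb_c$ be the supremum of the $\gb\in[0,1]$ at which weak disorder holds. We say that disorder is \emph{irrelevant} if $\gb_c>0$ and \emph{relevant} if $\gb_c=0$.

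\subsection{Harris criterion and heavy tails}
For a renewal process with tail exponent $\alpha$, it is proved in \cite{LS} that weak disorder shifts the critical point if $\alpha>1-\gamma^{-1}$ and does not if $\alpha<1-\gamma^{-1}$. The second statement rests on a bound on $\E[Z_{N,\gb}^p]$ for $p\in(1,\gamma)$. Lacoin \cite{Lmarg} treated $\alpha=1-\gamma^{-1}$ for pure powers. For the directed polymer on $\bbZ^d$, Viveros \cite{Viveros} found the threshold $\gamma=1+2/d$, and Berger and Lacoin \cite{BL21} obtained the scaling limit below it.

The most general result that we know of is due to Gomez \cite{Gomez}, who follows the approach of \cite{CSZ}. He assumes that the rescaled correlation functions converge and are suitably integrable, and proves that the partition function has a disordered scaling limit when $\gb$ vanishes at the right speed. This leads him to a prediction: for a field with scaling dimension $\Delta$ in dimension $d$, disorder is relevant if $\Delta<d/\gamma$ and irrelevant if $\Delta>d/\gamma$.

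A related question is whether weak disorder forces a moment of order $p>1$ to be bounded. Under various assumptions on the environment, this is known for regular trees \cite{KP} and for the directed polymer on $\bbZ^d$ \cite{Junk,FJ,JL}. The proofs use the recursive structure of these models.

\subsection{Results}
For finite $V$, a measure $Q$ on its subsets and $b>0$, we set
\begin{equation}\label{defX}
X_b(Q):=\max_{A\subset V}\ b^{|A|}u_Q(A)\,\zeta_A,\qquad \cE_b(Q):=\E[\log X_b(Q)].
\end{equation}
Thus $X_b$ is the largest term of the expansion \eqref{defZ}, with $\zeta$ in place of $\go$. Computing it is a zero temperature problem, in which a set $A$ collects the energy $\sum_{x\in A}\log(b\zeta_x)$ and pays the entropy $-\log u_Q(A)$. We also set
\[
\Aff(Q,\mu):=\Big(\sum_\tau\sqrt{Q(\tau)\mu(\tau)}\Big)^2,\qquad
\Phi_b(\mu):=\sup_Q\big\{\log\Aff(Q,\mu)-\cE_b(Q)\big\},
\]
where the supremum is over probability measures. Without the term $\cE_b$, it would be equal to the annealed free energy.

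\begin{theorem}\label{th:free}
There exists $C$, depending only on the law of $\go$, such that for every finite $V$, every $\mu$ and every $\gb\in(0,1/C]$,
\begin{equation}\label{eq:free}
\Phi_{C\gb}(\mu)\ \le\ \E[\log Z_\gb(\mu)]\ \le\ \Phi_{\gb/C}(\mu).
\end{equation}
\end{theorem}

There is no error term in \eqref{eq:free}, so it passes to any thermodynamic limit and bounds the critical curve from both sides. The functional $\cE_b$ can be compared with the deterministic quantities
\[
\Sigma_q(b,Q):=\Big(\sum_{A}\big(b^{|A|}u_Q(A)\big)^q\Big)^{1/q}.
\]

\begin{proposition}\label{pr:lq}
Let $1<p<\gamma<q$. There exists $C$, depending only on $p$, $q$ and the law of $\go$, such that for all $V$, $Q$ and $b$,
\[
\log\Sigma_q(b/C,Q)\le\cE_b(Q)\le\log\Sigma_p(Cb,Q).
\]
If the tail is a pure power, one can take $q=\gamma$.
\end{proposition}

Our second result is the criterion for relevance. In infinite volume, $A$ ranges over the finite subsets of $V$.

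\begin{theorem}\label{th:crit}
For every random set $\tau$ the following are equivalent.
\begin{itemize}
\item[(a)] Disorder is irrelevant.
\item[(b)] There exist $b>0$ and an event $\Gamma$ with $\bP[\Gamma]>0$ such that
\[
\sup_A\ b^{|A|}\,\bP[A\subset\tau\mid\Gamma]\,\zeta_A<\infty\qquad\bbP\text{-a.s.}
\]
\item[(c)] For some (equivalently, every) $p\in(1,\gamma)$, there exist $\gb>0$ and an event $\Gamma$ with $\bP[\Gamma]>0$ such that $\sup_N\|Z_{N,\gb}(\Gamma)\|_p<\infty$.
\end{itemize}
\end{theorem}

Except for at most one value of $\gamma$, this reduces to a condition on the pure system alone. Call $\tau$ \emph{$q$-summable} if there exist $\gep>0$ and $\Gamma$ with $\bP[\Gamma]>0$ such that
\begin{equation}\label{summable}
\sum_A\gep^{|A|}\,\bP[A\subset\tau\mid\Gamma]^q<\infty,
\end{equation}
and let $\gamma_c:=\inf\{q>1:\tau\text{ is $q$-summable}\}\in[1,\infty]$.

\begin{corollary}\label{co:gc}
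Disorder is irrelevant if $\gamma>\gamma_c$ and relevant if $\gamma<\gamma_c$. If the tail is a pure power, irrelevance implies that $\tau$ is $\gamma$-summable.
\end{corollary}

For $q=2$, the sum \eqref{summable} is the expectation of $(1+\gep)^{|\tau\cap\tau'|}$ for two independent replicas conditioned on $\Gamma$. This is the second moment on which the Harris criterion is based.

\begin{rem}
The event $\Gamma$ cannot be dropped, as one sees by taking $\tau=\emptyset$ or $\tau=V$ with probability $1/2$ each. Nor do the one-point functions suffice. For each $j$ take $2^j$ cells of cardinality $j^2$, all disjoint, and let $\tau$ consist of one uniformly chosen cell for each $j$. Then $\sum_x\bP[x\in\tau]^q<\infty$ for all $q>1$. However, the sum \eqref{summable} is at least $2^{-jq}(1+\gep)^{j^2}$ for all $j$, so that $\gamma_c=\infty$.
\end{rem}

For scale invariant sets we recover, at fixed $\gb$, the threshold predicted in \cite{Gomez}. The threshold of \cite{LS} corresponds to $d=1$ and $\Delta=1-\alpha$.

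\begin{corollary}\label{co:dim}
Let $\tau\subset\bbZ^d\setminus\{0\}$ and $\Delta\in(0,d)$. Assume that for some $C$ and all $A$,
\[
\bP[A\subset\tau]\le C^{|A|}\max_{T}\prod_{\{x,y\}\in T}|x-y|^{-\Delta},
\]
where $T$ ranges over the trees with vertex set $A\cup\{0\}$. Assume also that almost surely $\limsup_{R\to\infty}\log|\tau\cap[-R,R]^d|/\log R\ge d-\Delta$. Then $\gamma_c=d/\Delta$.
\end{corollary}

The equivalence between (a) and (c) holds in a sharp form, with no loss of a constant factor.

\begin{theorem}\label{th:exact}
For every $\rho\in(0,1)$ there exists $p\in(1,\gamma)$, depending only on $\rho$ and the law of $\go$, with the following property. For every random set, if weak disorder holds at $\gb$, then $\sup_N\|Z_{N,\rho\gb}(\Gamma)\|_p<\infty$ for some $\Gamma$ with $\bP[\Gamma]>0$. Consequently
\[
\gb_c=\sup\Big\{\gb\in[0,1]:\ \exists p>1,\ \exists\Gamma,\ \bP[\Gamma]>0,\ \sup_N\E[Z_{N,\gb}(\Gamma)^p]<\infty\Big\}.
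\]
\end{theorem}

Finally we apply Theorem \ref{th:free} to the model of \cite{LS}. Let $\tau$ be a recurrent renewal process with $K(n):=\bP[\tau_1=n]\sim C_Kn^{-1-\alpha}$, $\alpha\in(0,1)$. Let $\mu_{N,h}$ be the law of $\tau\cap[1,N]$ multiplied by $e^{h|\tau\cap[1,N]|}$, and set
\[
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\E[\log Z_\gb(\mu_{N,h})],\qquad h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}.
\]
For $\gb<1$ the limit exists, is nonnegative, and is unchanged by the constraint $N\in\tau$ \cite[Chapter 4]{Giacomin}.

\begin{theorem}\label{th:pin}
Assume that the tail is a pure power. There exist $\gb_0>0$ and $C$ such that the following holds for $\gb\in(0,\gb_0)$.
\begin{itemize}
\item[(i)] If $\alpha<1-\gamma^{-1}$, then $\tf(\gb,h)\sim\tf(0,h)$ as $h\downarrow0$.
\item[(ii)] If $1-\gamma^{-1}<\alpha<1$, then $C^{-1}\le h_c(\gb)\,\gb^{-\frac{\alpha\gamma}{1-\gamma(1-\alpha)}}\le C$.
\end{itemize}
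\end{theorem}

The exponents were identified in \cite{LS}. Part (i) is conjectured in \cite[Remark 2.5]{LS}, and part (ii) proves the other conjecture of that remark up to constants.

\subsection{Open questions}
When $\gamma=\gamma_c$, relevance is decided by condition (b), but we do not reduce it to the convergence of a deterministic series. In particular we do not claim that $\gamma$-summability is sufficient for irrelevance. The constant in Theorem \ref{th:free} also hides the behavior of the free energy at a shifted critical point, and prevents us from showing that the ratio in Theorem \ref{th:pin}(ii) converges.

\subsection{About the proofs}

\subsubsection{Moments of order $p>1$}
We compare $\|Z_\gb\|_p$ with the largest term of the expansion by tensorizing inequalities in one variable. This technique is classical for multilinear forms, see Krakowiak and Szulga \cite{KS}. The comparison with a square function goes back to Bourgain \cite{Bourgain}, hypercontractivity of maxima is studied in \cite{HKL}, and $L^p$ upper bounds for heavy-tailed chaos appear in \cite{Gomez}.

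\subsubsection{Fractional moments}
As in \cite{DGLT,LS}, we bound a fractional moment by H\"older's inequality, after penalizing the favorable environments. We obtain the penalty from a convex optimization problem, in the spirit of Maurey's factorization theorems \cite{Maurey}, which Shamov \cite{Shamov} applied to Gaussian multiplicative chaos.

Duality gives a function of the environment which has a large \emph{mean} when the environment is tilted along $\tau$. That is not enough, because the mean may come from rare events. The main new ingredient, Lemma \ref{le:site}, is a nonlinear operator which turns such a function into one that is \emph{typically} large, without increasing its norm. It exploits the polynomial tail: multiplying a value of the environment by $s$ costs only a power of $s$ in probability. Its inequalities hold with constant one, so it can be applied at every site with no loss in the volume.

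\subsection{Organization of the paper}
Section \ref{s:tools} collects two standard tools. In Section \ref{s:main} we deduce the general theorems from two moment estimates, which are proved in Sections \ref{s:mom} and \ref{s:frac}. Section \ref{s:pin} treats the pinning model. The constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{A few technical tools}\label{s:tools}

\subsection{Tail estimates}
By Karamata's theorem \cite[Sections 1.5--1.6]{BGT}, for $0<q<\gamma<m$ there is $C$ such that for all $t\ge1$,
\begin{equation}\label{karamata}
\E[\zeta^q;\zeta>t]\le Ct^q\,\bbP[\zeta>t],\qquad \E[(\zeta\wedge t)^m]\le Ct^m\,\bbP[\zeta>t].
\end{equation}
Potter's bound \cite[Theorem 1.5.6]{BGT} gives $\bbP[s\zeta>t]\le Cs^2\bbP[\zeta>t]$ for $s\ge1$ and $t>0$. Integrating over level sets, we get for every nondecreasing $f\ge0$
\begin{equation}\label{potter}
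\E[f(s\zeta)]\le Cs^2\,\E[f(\zeta)],\qquad s\ge1.
\end{equation}

\subsection{Fractional moments and free energy}
The next lemma is a case of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}. We include a proof.

\begin{lemma}\label{le:rhc}
For $r\in(0,1)$ and $\gb\in[0,1]$, we have $\|Z_{(1-r)\gb}(\mu)\|_0\ge\|Z_\gb(\mu)\|_r$.
\end{lemma}

\begin{proof}
For $v\ge0$ and $y:=r+(1-r)v$ we have
\[
\log y\ge (v^r-1)/r-r(v-1).
\]
Indeed, equality holds at $v=1$, and the derivative of the difference is $(1-r)/y+r-v^{r-1}$. For $v\ge1$ we have $(1-r)/y+r\ge y^{r-1}\ge v^{r-1}$, and for $v\le1$ we have $(1-r)/y+r\le1/y\le v^{r-1}$.

Let $f\ge0$ be a function of one variable with $\E f=1$, and let $Tf:=r\E f+(1-r)f$. We obtain $\E\log Tf\ge(\E f^r-1)/r\ge\log\|f\|_r$. By homogeneity, $\|Tf\|_0\ge\|f\|_r$ for all integrable $f\ge0$.

For several variables, let $T_1$ act on the first one and let $T'$ be the product of the operators acting on the others. Taking the inner norms in the first variable, and using the concavity of $\|\cdot\|_r$ and induction,
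\[
\|T_1T'f\|_0\ge\big\|\,\|T'f\|_r\big\|_0\ge\big\|T'\|f\|_r\big\|_0\ge\|f\|_r.
\]
Finally $T_1T'Z_\gb=Z_{(1-r)\gb}$.
\end{proof}

\section{The free energy and the criterion: proof of Theorems \ref{th:free}, \ref{th:crit} and \ref{th:exact}}\label{s:main}

\subsection{Decomposition of the proof}
The theorems follow from two statements in finite volume. The first is a duality between moments of order smaller and larger than one. For $p\in(1,\gamma)$ set
\[
\Capa_{p,\gb}(\mu):=\max_Q\frac{\Aff(Q,\mu)}{\|Z_\gb(Q)\|_p}.
\]
The maximum is over probability measures, and is attained by compactness.

\begin{proposition}\label{pr:dual}
For every $\rho\in(0,1)$ there exists $p\in(1,\gamma)$ such that, with $1/r:=2-1/p$, for all finite $V$, all $\mu$ and all $\gb\in[0,1]$,
\[
\Capa_{p,\gb}(\mu)\le\|Z_\gb(\mu)\|_r\le\Capa_{p,\rho\gb}(\mu).
\]
\end{proposition}

The second evaluates the moments of order $p$. Here $Z_b$ is defined by \eqref{defZ} for every $b>0$.

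\begin{proposition}\label{pr:max}
For every $p\in(1,\gamma)$ there exists $c>0$ such that for all finite $V$, all $Q$ and all $b>0$,
\[
\|X_{cb}(Q)\|_p\le\|Z_b(Q)\|_p\qquad\text{and}\qquad\|Z_{cb}(Q)\|_p\le\|X_b(Q)\|_{-1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:free}]
Take $p$ and $r$ from Proposition \ref{pr:dual} with $\rho=1/2$. Since $\|X\|_{-1}\le\|X\|_0\le\|X\|_p$, Proposition \ref{pr:max} gives
\begin{equation}\label{Emom}
\cE_{cb}(Q)\le\log\|Z_b(Q)\|_p\le\cE_{b/c}(Q).
\end{equation}
Hence
\[
\E\log Z_\gb(\mu)\le\log\|Z_\gb(\mu)\|_r\le\log\Capa_{p,\gb/2}(\mu)\le\Phi_{c\gb/2}(\mu).
\]
If $\gb':=\gb/(1-r)\le1$, Lemma \ref{le:rhc} gives
\[
\E\log Z_\gb(\mu)\ge\log\|Z_{\gb'}(\mu)\|_r\ge\log\Capa_{p,\gb'}(\mu)\ge\Phi_{\gb'/c}(\mu).
\]
We conclude because $\Phi_b$ is nonincreasing in $b$.
\end{proof}

\subsection{Passing to infinite volume}

\begin{proof}[Proof of Theorem \ref{th:exact}]
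Take $p$ and $r$ from Proposition \ref{pr:dual}, and let $P_N$ be the law of $\tau\cap V_N$. As $Z_{N,\gb}^r$ is a supermartingale, weak disorder gives $m>0$ such that $\|Z_{N,\gb}\|_r\ge m$ for all $N$. So there are probability measures $Q_N$ with $\Aff(Q_N,P_N)\ge m\|Z_{\rho\gb}(Q_N)\|_p$. The affinity is at most one and the norm is at least one, hence
\[
\Aff(Q_N,P_N)\ge m,\qquad\|Z_{\rho\gb}(Q_N)\|_p\le1/m.
\]
Let $v_N$ be the function $\min(Q_N/P_N,1)$ evaluated at $\tau\cap V_N$. By Cauchy--Schwarz,
\[
m\le\Aff(Q_N,P_N)\le\sum(Q_N\wedge P_N)\sum(Q_N\vee P_N)\le2\bE[v_N].
\]
Along a subsequence, $v_N$ converges weakly in $L^2(\bP)$ to some $v$ with $0\le v\le1$ and $\bE[v]\ge m/2$.

For $k\le N$, the variable $\bE[v_N\prod_{x\in\tau\cap V_k}(1+\rho\gb\go_x)]$ is at most the conditional expectation of $Z_{\rho\gb}(Q_N)$ given $(\go_x)_{x\in V_k}$. Its $L^p$ norm is thus at most $1/m$. By Fatou's lemma the same holds with $v$ in place of $v_N$. The event $\Gamma:=\{v\ge m/4\}$ therefore has positive probability and satisfies $\|Z_{k,\rho\gb}(\Gamma)\|_p\le4/m^2$ for all $k$.

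Conversely, if $Z_{N,\gb}(\Gamma)$ is bounded in $L^p$ for some $p>1$, its limit has mean $\bP[\Gamma]>0$. Since $Z_{N,\gb}\ge Z_{N,\gb}(\Gamma)$, weak disorder holds at $\gb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By Theorem \ref{th:exact}, (a) is equivalent to (c) for some $p$. We apply Proposition \ref{pr:max} to the law $Q_N$ of $\tau\cap V_N$ given $\Gamma$, and note that $X_b(Q_N)$ increases to the supremum in (b). If (c) holds for some $p$, the first inequality and monotone convergence give (b). If (b) holds, then $\|X_b(Q_N)\|_{-1}$ is bounded, and the second inequality gives (c) for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gc}]
With $Q_N$ as above, \eqref{Emom} shows that (c) holds if and only if $\sup_N\cE_b(Q_N)<\infty$ for some $b$ and $\Gamma$. By Proposition \ref{pr:lq}, this follows from $q$-summability for one $q<\gamma$. It implies $q$-summability for all $q>\gamma$, and for $q=\gamma$ if the tail is a pure power.
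\end{proof}

\begin{proof}[Proof of Corollary \ref{co:dim}]
If $q>d/\Delta$, then $S:=\sum_{x\ne0}|x|^{-q\Delta}$ is finite. We bound the maximum over trees by a sum and use Cayley's formula:
\[
\sum_{|A|=k}\bP[A\subset\tau]^q\le C^{qk}\frac{(k+1)^{k-1}}{k!}S^k\le(eC^qS)^k.
\]
So $\tau$ is $q$-summable. Conversely, if \eqref{summable} holds, H\"older's inequality applied to the singletons gives $\bE\big[|\tau\cap[-R,R]^d|\ \big|\ \Gamma\big]\le CR^{d-d/q}$. By Markov's inequality and Borel--Cantelli along $R=2^j$, the $\limsup$ in the statement is at most $d-d/q$ almost surely on $\Gamma$. Hence $q\ge d/\Delta$.
\end{proof}

\section{Moments and the largest term: proof of Propositions \ref{pr:max} and \ref{pr:lq}}\label{s:mom}

In this section $V=\{1,\dots,N\}$, and we define $Z_b$, $X_b$ and $\Sigma_q(b)$ for an arbitrary nonnegative array $u(A)$.

\subsection{Inequalities in one variable}
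Fix $p\in(1,\gamma)$. For vectors $a,v$ in a Euclidean space set
\begin{align*}
F_1(a,v)&:=\big\|\,|a+\go v|\,\big\|_p,& F_2(a,v)&:=\big\|(|a|^2+\zeta^2|v|^2)^{1/2}\big\|_p,\\
F_3(a,v)&:=\big\|\,|a|\vee\zeta|v|\,\big\|_p,& F_4(a,v)&:=\big\|\,|a|\vee\zeta|v|\,\big\|_{-1}.
\end{align*}

\begin{lemma}\label{le:one}
There is $c>0$, independent of the dimension, such that $F_i(a,cv)\le F_j(a,v)$ for all $a,v$ and all $i,j$.
\end{lemma}

\begin{proof}
By homogeneity and continuity we can assume that $|a|=1$. Let $b:=|v|$ and $\psi(b):=\E[(b\zeta)^2\wedge(b\zeta)^p]$. Since $\psi(cb)\le c^p\psi(b)$ for $c\le1$, it suffices to show that $F_i^p-1\asymp\psi(b)$ for each $i$.

We have $|a+z|^p-1-p\langle a,z\rangle\asymp|z|^2\wedge|z|^p$. Indeed this is a statement in the plane, where the left side is positive for $z\neq0$, has a nondegenerate Hessian at $0$, and is equivalent to $|z|^p$ at infinity. As $\go$ is centered, $F_1^p-1\asymp\E[|b\go|^2\wedge|b\go|^p]$. This expectation is at least $c(b^2\wedge b^p)$, so it is of order $\psi(b)$ because $|\go|\le\zeta\le2+|\go|$.

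Next, $F_4^p\le F_3^p\le F_2^p\le1+\psi(b)$, and it remains to bound $F_4$ from below. If $b\ge2$, then $F_4^p-1\ge b^p/2\ge c\psi(b)$. If $0<b<2$, let $t:=2/b$. Then $1/F_4\le1-\frac12\bbP[\zeta>t]$, so $F_4^p-1\ge\frac12\bbP[\zeta>t]$. By \eqref{karamata} this is at least $c\psi(b)$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:max}}
Let $S_b:=(\sum_Ab^{2|A|}u(A)^2\zeta_A^2)^{1/2}\ge X_b$. It is enough to show that, with $c$ from Lemma \ref{le:one},
\begin{equation}\label{chain}
\|S_{cb}\|_p\le\|Z_b\|_p,\quad\|Z_{cb}\|_p\le\|S_b\|_p,\quad\|S_{cb}\|_p\le\|X_b\|_p,\quad\|X_{cb}\|_p\le\|X_b\|_{-1}.
\end{equation}
We change one variable at a time. For the first two inequalities set
\[
H_j^2:=\sum_{A\subset[1,j]}b_1^{2|A|}\zeta_A^2\Big(\sum_{B\subset(j,N]}b_2^{|B|}u(A\cup B)\,\go_B\Big)^2,
\]
so that $H_0=|Z_{b_2}|$ and $H_N=S_{b_1}$. There are vectors $a,v$, indexed by $A\subset[1,j-1]$ and independent of $\go_j$, such that
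\[
H_{j-1}=|a+b_2\go_jv|,\qquad H_j^2=|a|^2+b_1^2\zeta_j^2|v|^2 .
\]
By Lemma \ref{le:one}, $\|H_j\|_p$ is nonincreasing in $j$ if $b_1=cb_2$, and nondecreasing if $b_2=cb_1$.

For the third inequality set instead
\[
H_j^2:=\max_{A\subset[1,j]}b^{2|A|}\zeta_A^2\sum_{B\subset(j,N]}(cb)^{2|B|}u(A\cup B)^2\zeta_B^2,
\]
so that $H_0=S_{cb}$ and $H_N=X_b$. Splitting the maximum according to whether $j\in A$, we write $H_j=a\vee\zeta_jv$ with $a,v\ge0$ independent of $\zeta_j$. Then $H_{j-1}^2\le a^2+c^2\zeta_j^2v^2$, and Lemma \ref{le:one} gives $\|H_{j-1}\|_p\le\|H_j\|_p$.

We prove the last inequality by induction on $N$. Write $X_b=X'_b\vee b\zeta_NX''_b$, where $X'$ and $X''$ are associated with the arrays $u(A)$ and $u(A\cup\{N\})$, $A\subset[1,N-1]$. Let $Y:=X'_{cb}\vee b\zeta_NX''_{cb}$. Then
\[
\|X_{cb}\|_p\le\big\|\,\|Y\|_{L^{-1}(\zeta_N)}\big\|_{p}\le\big\|\,\|Y\|_{L^p(\zeta_1,\dots,\zeta_{N-1})}\big\|_{-1}\le\|X_b\|_{-1}.
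\]
The first step is Lemma \ref{le:one}. The second is Jensen's inequality for the concave functional $\|\cdot\|_{-1/p}$, applied to $Y^p$. The third is the induction hypothesis for the array $u(A)\vee b\zeta_Nu(A\cup\{N\})$, with $\zeta_N$ fixed. \qed

\subsection{Proof of Proposition \ref{pr:lq}}
Bounding the maximum by a sum gives $\|X_b\|_0\le\|X_b\|_p\le\Sigma_p(\|\zeta\|_p\,b)$.

For the lower bound, in both cases we have $\bbP[\zeta>t]\ge ct^{-q}$ for $t\ge1$. Now $\E\log(1\vee v\zeta)$ is at least $(\log2)\,\bbP[\zeta>2/v]$ if $v\le2$, and at least $\log v$ if $v>2$. By homogeneity, there is thus $c>0$ such that
\[
q\,\E\log(a\vee v\zeta)\ge\log(a^q+(cv)^q),\qquad a,v\ge0 .
\]
We apply this to $X_b=X_b'\vee b\zeta_NX_b''$ and use the convexity of $(s,t)\mapsto\log(e^s+e^t)$. This gives $\|X_b\|_0^q\ge\|X_b'\|_0^q+(cb)^q\|X_b''\|_0^q$. By induction, $\|X_b\|_0\ge\Sigma_q(cb)$. \qed

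\section{Bounding the fractional moments: proof of Proposition \ref{pr:dual}}\label{s:frac}

\subsection{Decomposing the proof}
For a function $f$ on $[1,\infty)$ we write $\E_\gb[f]:=\E[(1+\gb\go)f(\zeta)]$. For a function on $[1,\infty)^V$ we write
\[
\E_{\gb,\tau}[f]:=\E\Big[f(\zeta)\prod_{x\in\tau}(1+\gb\go_x)\Big].
\]
These are expectations under tilted product laws. Let $\cG_V$ be the set of Borel functions on $[1,\infty)^V$ which are nondecreasing in each variable, bounded, and bounded below by a positive constant. We write $\cG$ when there is one variable.

\begin{proposition}\label{pr:reg}
For every $\rho\in(0,1)$ and every sufficiently large $n$, the following holds for all finite $V$. For each $g\in\cG_V$ there is $G\in\cG_V$ such that $\|G\|_n\le\|g\|_n$ and
\[
\E_{\gb,\tau}[1/G]\le1/\E_{\rho\gb,\tau}[g]\qquad\text{for all }\tau\subset V,\ \gb\in[0,1].
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:dual}]
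Take $n$ as above and so large that $p:=n/(n-1)<\gamma$. Then $1/r=1+1/n$.

By Cauchy--Schwarz, $Z_\gb(\sqrt{Q\mu})\le(Z_\gb(Q)Z_\gb(\mu))^{1/2}$. Taking expectations and using H\"older's inequality, we get $\Aff(Q,\mu)\le\|Z_\gb(Q)\|_p\|Z_\gb(\mu)\|_r$. This is the lower bound.

For the upper bound, let $Q$ attain $\Capa_{p,\rho\gb}(\mu)$, and set $Z:=Z_{\rho\gb}(Q)$ and $g:=(Z/\|Z\|_p)^{p-1}$. The function $g$ is nondecreasing, is bounded below by a positive constant since $\rho\gb<1$, and satisfies $\|g\|_n=1$.

The ratio which defines the capacity is homogeneous of degree zero, so $Q$ maximizes it among all nonzero measures. Since the square root has infinite slope at $0$, we have $Q(\tau)>0$ whenever $\mu(\tau)>0$. Differentiating the logarithm of the ratio in $Q(\tau)$ for such $\tau$, we find
\[
\frac{\sqrt{\mu(\tau)/Q(\tau)}}{\sqrt{\Aff(Q,\mu)}}=\frac{\E_{\rho\gb,\tau}[g]}{\|Z\|_p},
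\qquad\text{whence}\qquad
\sum_\tau\frac{\mu(\tau)}{\E_{\rho\gb,\tau}[g]}=\Capa_{p,\rho\gb}(\mu).
\]
Let $G$ be given by Proposition \ref{pr:reg} for the function $g\wedge k$. By H\"older's inequality,
\[
\|Z_\gb(\mu)\|_r\le\|G\|_n\,\E[Z_\gb(\mu)/G]\le\sum_\tau\mu(\tau)\,\E_{\gb,\tau}[1/G]\le\sum_\tau\frac{\mu(\tau)}{\E_{\rho\gb,\tau}[g\wedge k]}.
\]
We conclude by letting $k\to\infty$.
\end{proof}

\subsection{Reduction to one site}
Set $\eta:=\min(1/8,(1-\rho)/3)$ and $\gd:=\eta/42$. Given $\kappa>0$ and $n>1$, we define for $g\in\cG$
\begin{equation}\label{defR}
\begin{gathered}
g^*(t):=\sup_{s\ge1}s^{-\kappa}g(st),\qquad \bar g:=\max\big\{g,\ (1-\gd)\|g\|_n,\ (1-\gd)g^*\big\},\\
\cR g:=\eta\|g\|_n+\eta\,\E[g]+(1-2\eta)\,\bar g .
\end{gathered}
\end{equation}
The operator $\cR$ maps $\cG$ to itself, is positively homogeneous, and preserves the pointwise order. It is built from norms, sums and suprema, so $\cR(\int g_y\,\nu(dy))\le\int\cR g_y\,\nu(dy)$ for any average of functions $g_y$.

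\begin{lemma}\label{le:site}
There exists $\kappa>0$ such that for all sufficiently large $n$, all $g\in\cG$ and all $\gb\in[0,1]$,
\[
\|\cR g\|_n\le\|g\|_n\qquad\text{and}\qquad\E_\gb[1/\cR g]\le1/\E_{\rho\gb}[g].
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:reg}]
Let $V=\{1,\dots,N\}$ and let $\cR_x$ be the operator $\cR$ acting on the variable $\zeta_x$. It preserves $\cG_V$: monotonicity in the other variables is kept because $\cR$ preserves order, and measurability because the supremum in \eqref{defR} can be taken over rational $s$. Set $G:=\cR_1\cdots\cR_Ng$. By Lemma \ref{le:site} and Fubini's theorem, $\|G\|_n\le\|g\|_n$.

Let $\gb_1:=\gb\ind_{\{1\in\tau\}}$. Integrating over the first variable only, we have
\[
\E_{\gb_1}[1/G]\le\frac1{\E_{\rho\gb_1}[\cR_2\cdots\cR_Ng]}\le\frac1{\cR_2\cdots\cR_N\,\E_{\rho\gb_1}[g]}.
\]
The first step is Lemma \ref{le:site}. The second uses the inequality for averages and the preservation of order. We conclude by induction on $N$, applied to $\E_{\rho\gb_1}[g]\in\cG_{V\setminus\{1\}}$.
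\end{proof}

\subsection{Change of measure: proof of Lemma \ref{le:site}}
The value of $\kappa$ is fixed in Step 2. It depends only on $\gd$ and the law of $\go$, and $n$ is chosen afterwards. In this proof $C$ depends only on the law of $\go$. We often use that $\E[\go f]\ge0$ for bounded nondecreasing $f$.

By homogeneity we assume that $\|g\|_n=1$. Set $D:=\E[\go g]\ge0$ and
\[
\sigma:=1-\E[g]=\E[\Psi_n(g)]\in[0,1],\qquad\text{where }\ \Psi_n(v):=\frac{v^n-1}{n}-(v-1)\ge0 .
\]
For $n$ large and all $v\ge0$ we have
\begin{equation}\label{psi}
\begin{gathered}
(1\vee v^n)\ind_{\{|v-1|>\gd/2\}}\le2n\Psi_n(v),\qquad (v-1-\gd)_+\le\gd\,\Psi_n(v),\\
(v-1)^2\wedge\gd^2\le4\gd\,\Psi_n(v).
\end{gathered}
\end{equation}
Indeed, $\Psi_n(v)\ge\gd/4$ for $v<1-\gd/2$, and $\Psi_n(v)\ge v^n/(2n)\ge v/\gd$ for $v>1+\gd/2$. For $|v-1|\le\gd/2$ we use that $\Psi_n\ge\Psi_{1+1/\gd}$, whose second derivative is at least $1/(2\gd)$ on this interval.

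\medskip
\noindent\emph{Step 1: the norm does not increase.}
Let $B:=\{g^*>1+\gd/2\}$ and $f:=g\ind_{\{g>1+\gd/2\}}$. On $B$ we have $g^*=f^*$. If $\kappa n\ge3$, then \eqref{potter} and \eqref{psi} give
\begin{equation}\label{onB}
\E[(g^*)^n;B]\le\sum_{j\ge0}2^{-j\kappa n}\,\E[f(2^{j+1}\zeta)^n]\le C\,\E[f^n]\le Cn\sigma .
\end{equation}
In particular $\bbP[B]\le\sigma$ for large $n$.

On $B$ we have $\bar g^n\le g^n+(1-\gd)^n(g^*)^n$. Outside $B$, either $\bar g=g$ or $g<\bar g\le1-\gd/2$. By \eqref{psi} and \eqref{onB}, for large $n$,
\begin{equation}\label{barn}
\E[\bar g^n]\le1+Cn(1-\gd/2)^n\sigma\le1+\eta\sigma .
\end{equation}
By convexity, $\E[(\cR g)^n]\le\eta+\eta(1-\sigma)+(1-2\eta)(1+\eta\sigma)\le1$. This is the first assertion.

\medskip
\noindent\emph{Step 2: the large values of $\bar g$ can be cut off.}
Let $w:=\min(\bar g-1,3\gd)$. It is nondecreasing and takes values in $[-\gd,3\gd]$. We claim that
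\begin{equation}\label{cut}
\E\big[(1+\go)(\bar g-1-3\gd)_+\big]\le2\gd\,\E[\go w].
\end{equation}
We may assume that $t_1:=\inf\{t:\bar g(t)>1+\gd\}$ is finite. By \eqref{barn}, $\bar g(3)^n\,\bbP[\zeta\ge3]\le2$, so that $\bar g(3)\le1+\gd/2$ for large $n$. Thus $t_1\ge3$, and for $v\in(\gd/2,\gd)$ we have $\{\zeta>t_1\}\subset\{w>v\}\subset\{\go>1\}$. As $\E[\go;w>v]\ge0$ for all $v$,
\begin{equation}\label{covlow}
\E[\go w]=\int_{-\gd}^{3\gd}\E[\go;w>v]\,dv\ge\frac\gd2\,\E[\go;\zeta>t_1]\ge\frac\gd6\,t_1\bbP[\zeta>t_1].
\end{equation}

On the other hand, $\bar g$ grows slowly. For $s\ge1$ we have $g(st)\le g^*(st)\le s^\kappa g^*(t)$, hence $\bar g(st)\le s^\kappa\bar g(t)/(1-\gd)$. Letting the base point increase to $t_1$, we get
\[
\bar g(t)\le\frac{1+\gd}{1-\gd}\,(t/t_1)^\kappa\qquad\text{for }t\ge t_1 .
\]
So $\bar g(t)>1+3\gd$ forces $t>s_0t_1$, where $s_0^\kappa:=(1+3\gd)(1-\gd)/(1+\gd)>1$. Let $\kappa_0:=(\gamma-1)/2$ and $\kappa\le\kappa_0/2$. By \eqref{karamata}, the left side of \eqref{cut} is at most
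\[
2\,\E\big[\zeta(\zeta/t_1)^\kappa;\zeta>s_0t_1\big]\le2s_0^{-\kappa_0/2}\,\E\big[\zeta(\zeta/t_1)^{\kappa_0};\zeta>t_1\big]\le Cs_0^{-\kappa_0/2}\,t_1\bbP[\zeta>t_1].
\]
As $\kappa\to0$ we have $s_0\to\infty$. We fix $\kappa$ such that $Cs_0^{-\kappa_0/2}\le\gd^2/3$, and \eqref{cut} follows from \eqref{covlow}.

\medskip
\noindent\emph{Step 3: the first two moments of $w$.}
Outside $B$ we have $w^2\le(g-1)^2\wedge\gd^2$, and on $B$ we have $w^2\le9\gd^2$. Moreover $w\ge g-1-(g-1-\gd)_+$. So \eqref{psi} and $\bbP[B]\le\sigma$ give
\begin{equation}\label{wmom}
\E[w^2]\le5\gd\sigma,\qquad\E[w]\ge-(1+\gd)\sigma .
\end{equation}
Since $\E_1[\bar g-1]\ge\E_1[g-1]=D-\sigma$, inequality \eqref{cut} gives
\[
\E[w]+(1+2\gd)\,\E[\go w]\ge D-\sigma .
\]
For $\gb'\in[0,1]$ we take the convex combination of this bound, with weight $\gb'/(1+2\gd)$, and of the second bound in \eqref{wmom}. We obtain
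\begin{equation}\label{wtilt}
\E_{\gb'}[w]\ge-(1+\gd)\sigma+\frac{\gb'D}{1+2\gd}.
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.}
We have $\cR g\ge1+y$, where $y:=-\eta\sigma+(1-2\eta)w\in[-1/2,3\gd]$. Hence $1/\cR g\le1-y+2y^2$. The function $6\gd y-y^2$ is nondecreasing in $\zeta$, so $\E[\go y^2]\le6\gd\,\E[\go y]$. Therefore
\[
\E_\gb[1/\cR g]\le1-\E_{(1-12\gd)\gb}[y]+2\,\E[y^2].
\]
By \eqref{wmom}, $\E[y^2]\le(2\eta^2+10\gd)\sigma$. Together with \eqref{wtilt}, this gives
\[
\E_\gb[1/\cR g]\le1+\sigma-\frac{(1-2\eta)(1-12\gd)}{1+2\gd}\,\gb D-(\eta-4\eta^2-21\gd)\,\sigma .
\]
With our choice of $\eta$ and $\gd$, the fraction is at least $1-3\eta\ge\rho$ and $\eta-4\eta^2-21\gd\ge0$. Since $\E_{\rho\gb}[g]=1-\sigma+\rho\gb D$, we conclude that
\[
\E_\gb[1/\cR g]\le2-\E_{\rho\gb}[g]\le1/\E_{\rho\gb}[g].
\]
This is the second assertion. \qed

\section{The pinning model: proof of Theorem \ref{th:pin}}\label{s:pin}

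We write $\gamma':=\gamma/(\gamma-1)$ and $\tf:=\tf(0,h)$. We use two standard facts. First, $u(n):=\bP[n\in\tau]\sim Cn^{\alpha-1}$ \cite{Doney}. Second, $K_h(n):=e^{h-n\tf}K(n)$ is a probability distribution for $h>0$, and $\tf\asymp h^{1/\alpha}$ as $h\downarrow0$ \cite[Chapter 2]{Giacomin}.

\subsection{Irrelevance and upper bound on the critical point shift}
Let $h>0$ be small, and let $u_h$ be the renewal function associated with $K_h$. Let $L$ be the largest integer such that $(e^h-1)\sum_{n=1}^Lu(n)\le1/2$. Then $L\asymp h^{-1/\alpha}\asymp1/\tf$.

\begin{lemma}\label{le:uh}
We have $u_h(n)\le C(n\wedge L)^{\alpha-1}$ for all $n\ge1$ and all small $h$.
\end{lemma}

\begin{proof}
Expanding the pinning weight gives $u_h(n)=e^{h-n\tf}\sum_{k\ge1}(e^h-1)^{k-1}u^{*k}(n)$, with convolutions over positive integers. One of the $k$ increments is at least $n/k$. For $n\le L$ the $k$-th term is thus at most $Ck^22^{-k}n^{\alpha-1}$, which proves the bound in this case.

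For $n>L$, let $\nu(j)$ be the probability, for the renewal with law $K_h$, that $j$ is its first point larger than $n-L$. We have $K_h(m)\le CK_h(m')$ for $m\ge m'\ge L/4$. Hence $\nu(j)\le C\nu(j')$ for $j>n-L/2$ and $j'\in[n-3L/4,n-L/2]$. Averaging over $j'$ gives $\nu(j)\le C/L$ for $j>n-L/2$. Therefore
\[
u_h(n)=\sum_{j\le n}\nu(j)u_h(n-j)\le\max_{L/2\le i<L}u_h(i)+\frac CL\sum_{0\le i<L/2}u_h(i)\le CL^{\alpha-1}.\qedhere
\]
\end{proof}

Let $Q$ be the law of the trace on $[1,N]$ of the renewal with law $K_h$. Since $\sum_{j>m}K_h(j)\le e^{h-m\tf}\sum_{j>m}K(j)$, we have $Q\le e^{h-N\tf}\mu_{N,h}$. So $\Aff(Q,\mu_{N,h})\ge e^{N\tf-h}$, and Theorem \ref{th:free} gives, for small $\gb$,
\begin{equation}\label{pinlow}
\E[\log Z_\gb(\mu_{N,h})]\ge N\tf-h-\cE_{C\gb}(Q).
\end{equation}
By the renewal property, for $\gep,\lambda>0$,
\begin{equation}\label{gen}
\gep\sum_{n\ge1}u_h(n)^qe^{-\lambda n}\le\frac12\quad\Longrightarrow\quad\sum_{A\subset[1,N]}\gep^{|A|}u_Q(A)^q\le2e^{\lambda N}.
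\end{equation}

\emph{The case $\alpha<1/\gamma'$.} Choose $q\in(\frac1{1-\alpha},\gamma)$ and $\lambda:=L^{-q(1-\alpha)}=o(\tf)$. By Lemma \ref{le:uh}, the sum over $n$ in \eqref{gen} is bounded uniformly in $h$. For small $\gb$, Proposition \ref{pr:lq} and \eqref{pinlow} give $\tf(\gb,h)\ge\tf-\lambda/q$. Together with the annealed bound, this proves (i).

\emph{The case $\alpha>1/\gamma'$.} Choose $q\in(\gamma,\frac1{1-\alpha})$ and $t:=C_1L^{1/\gamma}$, with $C_1$ so large that $\E[\log(1\vee\zeta/t)]\le\tf/4$. Writing $\zeta=(\zeta\wedge t)(1\vee\zeta/t)$ and using Jensen's inequality, we get
\[
\cE_{C\gb}(Q)\le\frac{N\tf}4+\frac1q\log\sum_A\gep^{|A|}u_Q(A)^q,\qquad\gep:=(C\gb)^q\,\E[(\zeta\wedge t)^q].
\]
By \eqref{karamata}, $\gep\le C\gb^qL^{q/\gamma-1}$. For $\lambda:=\tf/4$, Lemma \ref{le:uh} bounds the sum over $n$ in \eqref{gen} by $CL^{1-q(1-\alpha)}$. So \eqref{gen} applies when $\gb L^{\alpha-1/\gamma'}$ is smaller than some constant, and then $\tf(\gb,h)\ge\tf/2>0$. Hence $h_c(\gb)\le C\gb^{\alpha/(\alpha-1/\gamma')}$, which is the upper bound in (ii).

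\subsection{Lower bound on the critical point shift}
We first put the upper bound of Theorem \ref{th:free} in dual form. Given $b>0$ and coefficients $a_A\ge0$ with $a_\emptyset=1$, let $\phi(\tau):=\sum_{A\subset\tau}b^{|A|}a_A$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\Aff(Q,\mu)\le\sum_\tau Q(\tau)\phi(\tau)\sum_\tau\frac{\mu(\tau)}{\phi(\tau)}\le\Sigma_\gamma(b,Q)\Big(\sum_Aa_A^{\gamma'}\Big)^{1/\gamma'}\sum_\tau\frac{\mu(\tau)}{\phi(\tau)}.
\]
For $b=c\gb$ with $c$ small, Theorem \ref{th:free} and Proposition \ref{pr:lq} with $q=\gamma$ thus give
\begin{equation}\label{dualbound}
\E[\log Z_\gb(\mu)]\le\log\sum_\tau\frac{\mu(\tau)}{\phi(\tau)}+\frac1{\gamma'}\log\sum_Aa_A^{\gamma'}.
\end{equation}

Fix $\theta\in(1/\gamma',\alpha)$, and let $L$ now be a large integer to be chosen. For $A=\{x_1<\dots<x_j\}\subset[1,N]$ and $x_0:=0$, set
\[
a_A:=\prod_{i=1}^jc_1L^{-1/\gamma'}\Big(1+\frac{x_i-x_{i-1}}L\Big)^{-\theta}.
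\]
As $\theta\gamma'>1$, we can choose $c_1\le1$, independent of $L$ and $N$, such that $\sum_Aa_A^{\gamma'}\le2$. Let $\lambda:=bc_1L^{-1/\gamma'}\le1$.

Let $t_0:=0$ and let $t_k$ be the first point of $\tau$ larger than $t_{k-1}+L$. Let $M_k$ be the number of points of $\tau$ in the window $(t_{k-1},t_{k-1}+L]$, and $\ell_k:=(t_k-t_{k-1})/L$. The pairs $(M_k,\ell_k)$ are IID. If $m$ is the last index such that $t_m\le N$, then $|\tau\cap[1,N]|\le L+\sum_{k\le m}(M_k+1)$.

In $\phi$ we keep only the sets $A$ which consist of one point in each of some windows $k_1<\dots<k_j\le m$. With $k_0:=1$, they satisfy
\[
1+\frac{x_i-x_{i-1}}{L}\le2\prod_{k_{i-1}\le k<k_i}(1+\ell_k).
\]
These ranges of indices are disjoint, so $\phi\ge\prod_{k\le m}(1+\lambda M_k/2)(1+\ell_k)^{-\theta}$. Summing over the values of $m$, we get
\begin{equation}\label{geom}
\sum_\tau\frac{\mu_{N,h}(\tau)}{\phi(\tau)}\le e^{hL}\sum_{m\ge0}\chi^m,\qquad\chi:=\bE\bigg[\frac{e^{h(M_1+1)}(1+\ell_1)^\theta}{1+\lambda M_1/2}\bigg].
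\end{equation}

Uniformly in $L$, for integers $k\ge1$ and for $s\ge1$, we have
\begin{gather*}
\bP[M_1\ge k]\le\bP[\tau_1\le L]^k\le e^{-ckL^{-\alpha}},\qquad\bP[M_1<k]\le\frac kL\,\bE[\tau_1\wedge L]\le CkL^{-\alpha},\\
\bP[\ell_1>1+s]\le\sum_{i=0}^Lu(i)\,\bP[\tau_1>sL]\le Cs^{-\alpha}.
\end{gather*}
Take $h:=c_2L^{-\alpha}$ with $c_2$ small. Since $\theta<\alpha$, the first and third bounds and H\"older's inequality show that the numerator in $\chi$ is bounded in $L^q(\bP)$ for some $q>1$, uniformly in $L$.

Set $R:=\lambda L^\alpha\le L^\alpha$. For $R\ge1$, the second bound with $k=\lceil L^\alpha R^{-1/2}\rceil$ gives $\bE[(1+\lambda M_1/2)^{-1}]\le CR^{-1/2}$. By H\"older's inequality again, $\chi\le1/2$ once $R$ exceeds some constant. This is the case for $L=\lceil C_2\gb^{-1/(\alpha-1/\gamma')}\rceil$ with $C_2$ large.

By \eqref{dualbound} and \eqref{geom}, $\E[\log Z_\gb(\mu_{N,h})]$ is then bounded above uniformly in $N$, so $\tf(\gb,h)=0$. Hence $h_c(\gb)\ge c_2L^{-\alpha}\ge c\gb^{\alpha/(\alpha-1/\gamma')}$, which completes the proof of (ii). \qed

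\end{document}
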